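\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ed}{E^\vee}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\underline{\omega}}
\newcommand{\polD}{\mathrm{pol}_{D,\mathrm{dR}}}
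\newcommand{\scan}{s_{\mathrm{can}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\HOM}{\underline{\mathrm{Hom}}}

\title[The de Rham elliptic polylogarithm via residues]{The Kronecker section and the de Rham elliptic polylogarithm: a proof via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Sprang's theorem that the Kronecker section of the Poincar\'e bundle represents the de Rham polylogarithm of any family of elliptic curves over a smooth base in characteristic zero. A single residue computation shows that the associated $1$-forms are closed and identifies their class. The proof takes place on the given family and uses no theta functions, modular curves or Fourier--Mukai transforms.
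\end{abstract}

\maketitle

\section{Introduction}
The elliptic polylogarithm of Beilinson and Levin \cite{BL} is the source of the Eisenstein classes, and its applications to special values of $L$-functions rest on explicit descriptions of its realizations. Let $E/S$ be an elliptic curve over a smooth base in characteristic zero and let $D$ be a positive integer. The de Rham realization is a class
\[
\polD\in\varprojlim_n H^1_\dR(E\setminus E[D],\Log^n)
\]
with coefficients in the logarithm sheaves, characterized by its residue along $E[D]$.

Bannai--Kobayashi--Tsuji \cite{BKT} described the de Rham polylogarithm of a single elliptic curve with complex multiplication. Scheider \cite{Sch} obtained the logarithm sheaves from the Poincar\'e bundle and found analytic representatives in families. Algebraic representatives for every family are due to Sprang \cite{Sp}. Out of a canonical rational section of the Poincar\'e bundle, the \emph{Kronecker section}, he builds relative $1$-forms $l_n^D$, lifts them to absolute $1$-forms $L_n^D$ with values in $\Log^n$, and proves the following.

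\begin{thm*}[{Sprang, \cite[Prop.~5.7, Thm.~5.8]{Sp}}]
The forms $L_n^D$ are closed, and $([L_n^D])_{n\geq 0}=\polD$.
\end{thm*}

The proof in \cite{Sp} passes to the universal elliptic curve. There, closedness is checked analytically, following Scheider: one trivializes the Poincar\'e bundle by a theta function, determines the absolute connection in coordinates and applies the mixed heat equation. The residue is found by a separate argument, which uses a distribution relation, the Kato--Siegel functions and the monodromy of the modular curve.

In this paper we prove the same statement (Theorem~\ref{thm_main}) directly on $E$, by computing the residue first. The map lifting relative forms to absolute forms is determined by its value along the zero section. It therefore commutes with $[D]$, and this gives its value along all of $E[D]$. It follows that
\[
L_n^D=y\otimes\frac{dt}{t}+(\text{regular form}),
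\]
where $t$ is a local equation of $E[D]$ and $y|_{E[D]}$ is the horizontal section prescribed as the residue of $\polD$. Horizontality means that $\nabla L_n^D$ has no pole. But a compatible system of regular forms on $E$ with values in the logarithm sheaves is zero. So $L_n^D$ is closed, and its class has the right residue.

No result of \cite{Sp} or \cite{Sch} is assumed. We use the Leray and residue sequences of de Rham cohomology and textbook facts about an elliptic curve and its dual, recalled where they are needed. The universal vectorial extension plays no role in the proof. It appears only in Remark~\ref{rem_compare}, where we check that our forms are those of \cite{Sp}.

Let us say where the ingredients come from. All the objects are those of \cite{BL}, \cite{Sch} and \cite{Sp}. Lemma~\ref{lem_inj} is due to Beilinson and Levin, and to Scheider in the de Rham setting. Proposition~\ref{prop_univ} is \cite[Thm.~4.10]{Sp}, obtained there from the Fourier--Mukai transform. We prove it by Atiyah's induction for unipotent bundles \cite{At} and the usual d\'evissage (cf.~\cite[Prop.~2.4]{Sp}). Proposition~\ref{prop_vanish} is an elementary relative of the vanishing theorem for the completed Poincar\'e bundle, by which Kings and Sprang \cite{KS} characterize coherent classes of \emph{relative} forms through their residues. Proving an identity on an elliptic curve by cancelling poles is of course classical. Our contribution is the computation of the \emph{absolute} polar part of $L_n^D$ by rigidity, and the observation that the whole theorem follows from it. The closest algebraic work known to us is that of Fonseca and Matthes \cite{FM}. They lift Kronecker differentials on the universal vectorial extension to absolute logarithmic forms and construct the integrable elliptic KZB connection through bar complexes, leaving the comparison with \cite{Sp} open.

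\section{The de Rham logarithm sheaves}
Throughout, $K$ is a field of characteristic zero, $S$ is a smooth separated $K$-scheme of finite type, and $\pi\colon E\to S$ is an elliptic curve with zero section $e$. We put $\om=e^*\Omega^1_{E/S}$, so that $\Omega^1_{E/S}=\pi^*\om$. We fix $D\geq1$ and write $Z=E[D]$ and $U_D=E\setminus Z$. The isogeny $[D]$ is \'etale, so $Z$ is finite \'etale over $S$ and contains $e$ as an open and closed subscheme. Connections, and the differential $d$, are relative to $K$ unless indicated otherwise.

\subsection{Unipotent vector bundles}
A vector bundle $\Fcal$ on $E$ is \emph{unipotent of length $n$} if it has a filtration $\Fcal=A^0\supseteq\dots\supseteq A^{n+1}=0$ whose graded pieces are pullbacks of vector bundles on $S$, possibly zero. No connection is involved in this notion. It is preserved by $[D]^*$, and lengths add under tensor products. The exact sequence
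\[
0\to\pi^*\Omega^p_{S/K}\to\Omega^p_{E/K}\to\pi^*(\Omega^{p-1}_{S/K}\otimes\om)\to0
\]
shows that $\Omega^p_{E/K}$ is unipotent of length $1$.

We will meet three kinds of bundles $\Fcal$ equipped with a section $x\in\Gamma(S,e^*\Fcal)$ and an isomorphism $\inv\colon\Fcal\iso[D]^*\Fcal$. We say that $\inv$ \emph{fixes} $x$ if $(e^*\inv)(x)=x$ in $e^*[D]^*\Fcal=e^*\Fcal$. As $[D]$ maps $Z$ to $e$, we can define
\begin{equation}\label{eq_xZ}
x_Z:=\inv^{-1}([D]^*x)\in\Gamma(Z,\Fcal|_Z).
\end{equation}

\subsection{Definition of the logarithm sheaves}\label{sec_log}
Let $\Hcal$ be the dual of the relative de Rham cohomology sheaf $\underline H^1_\dR(E/S)$, with its Gauss--Manin connection. Consider extensions of $\Ocal_E$ by $\pi^*\Hcal$, as bundles with integrable connection, together with a horizontal lift of $1$ along $e$. The Leray spectral sequence classifies such pairs, up to unique isomorphism, by their relative extension class, a horizontal section of $\Hcal\otimes\underline H^1_\dR(E/S)=\underline{\mathrm{End}}(\Hcal)$.

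\begin{defin}
The pair $(\Log^1,\one)$ is the one with class $c=\id_\Hcal$. The \emph{$n$-th logarithm sheaf} is the sheaf of symmetric tensors $\Log^n=\TSym^n\Log^1$. Its horizontal section $\one^{[n]}=\one\otimes\dots\otimes\one$ along $e$ is again written $\one$.
\end{defin}

Applying $\Log^1\to\Ocal_E$ to the last factor gives horizontal transition maps $\Log^{n+1}\to\Log^n$ preserving $\one$. Since $[D]$ acts on $\underline H^1_\dR(E/S)$ by $D$, the pair $[D]^*(\Log^1,\one)$ is the pushout of $(\Log^1,\one)$ along $D\colon\Hcal\iso\Hcal$. This yields horizontal isomorphisms $\inv\colon\Log^n\iso[D]^*\Log^n$ which fix $\one$ and commute with the transition maps. The sections $\one_Z$ given by \eqref{eq_xZ} are therefore horizontal and compatible in $n$.

Identify $\Sym\Hcal$ with $\TSym\Hcal$ by the shuffle product. A local lift $u\in\Log^1$ of $1$ gives a decomposition
\[
\Log^n=\bigoplus_{j=0}^n\pi^*\Sym^j\Hcal\cdot u^{[n-j]}.
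\]
The summands with $j\geq k$ form the kernel $A^k$ of $\Log^n\to\Log^{k-1}$, where $\Log^{-1}=0$, and $\gr^k=A^k/A^{k+1}=\pi^*\Sym^k\Hcal$. So $\Log^n$ is unipotent of length $n$. For $k<n$ consider the map
\[
\pi^*\Sym^k\Hcal\otimes\Log^1\to A^k/A^{k+2},\qquad
h\otimes u\mapsto h\,u^{[n-k]},\quad h\otimes a\mapsto ha\,u^{[n-k-1]},
\]
where $a\in\pi^*\Hcal$. It is independent of $u$ and horizontal, because $(u+a)^{[m]}=\sum_j a^{[j]}u^{[m-j]}$ and $\nabla u^{[m]}=u^{[m-1]}\nabla u$. It is a morphism of extensions, equal to the identity on the quotients and to multiplication on the subobjects. Hence the connecting maps of
\begin{equation}\label{eq_two}
0\to\gr^{k+1}\to A^k/A^{k+2}\to\gr^k\to0
\end{equation}
in relative de Rham cohomology are, up to sign, multiplication by $c$. In coherent cohomology they are multiplication by the image $\bar c$ of $c$ in $\Hcal\otimes R^1\pi_*\Ocal_E$.

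Over a small affine open $\Spec R\subseteq S$, choose a basis $\xi,\eta$ of $\underline H^1_\dR(E/S)$ such that $\eta$ generates $\om$. The image $\bar\xi$ of $\xi$ then generates $R^1\pi_*\Ocal_E$. With $X,Y$ the dual basis of $\Hcal$, we have
\begin{equation}\label{eq_c}
\Sym\Hcal=R[X,Y],\qquad c=X\xi+Y\eta,\qquad\bar c=X\bar\xi.
\end{equation}

\subsection{Global sections of the logarithm sheaves}
The next statement concerns all sections, horizontal or not. It will take the place of the heat equation.

\begin{prop}\label{prop_vanish}
For every unipotent vector bundle $\Fcal$ on $E$,
\[
\varprojlim_n\Gamma(E,\Log^n\otimes\Fcal)=0.
\]
\end{prop}
\begin{proof}
The left-hand side is left exact in $\Fcal$, so we may assume that $\Fcal$ is a pullback from $S$. By the projection formula it suffices to show that $\pi_*\Log^{n+1}\to\pi_*\Log^n$ is zero. Consider the filtration of $\Log^{n+1}$ and let $k\leq n$. By \eqref{eq_c}, the connecting map $\pi_*\gr^k\to R^1\pi_*\gr^{k+1}$ of \eqref{eq_two} is locally $f\mapsto\pm Xf\bar\xi$, which is injective. So $\pi_*A^k\to\pi_*\gr^k$ is zero, that is, $\pi_*A^k=\pi_*A^{k+1}$. Thus $\pi_*\Log^{n+1}=\pi_*A^{n+1}$, and $A^{n+1}$ is the kernel of the transition map.
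\end{proof}

\section{The polylogarithm class in de Rham cohomology}
We recall the definition of $\polD$. The cohomology of $\Log^n$ on $U_D$ is computed by the logarithmic de Rham complex $\Log^n\otimes\Omega^\bullet_{E/K}(\log Z)$ on $E$, see \cite[\S2]{EV}. Taking residues gives the localization sequence
\[
H^1_\dR(E,\Log^n)\to H^1_\dR(U_D,\Log^n)\xrightarrow{\Res}H^0_\dR(Z,\Log^n|_Z).
\]
Concretely, a $1$-form is \emph{logarithmic} if near each point of $Z$ it equals $y\otimes dt/t+\beta$, with $t$ a local equation of $Z$ and $y,\beta$ regular. Its \emph{residue} is $y|_Z$. If the form is closed, $\Res$ sends its class to its residue.

The following standard lemma serves only to make the definition of $\polD$ unambiguous.

\begin{lem}[\cite{BL}, \cite{Sch}]\label{lem_inj}
The map $\Res$ is injective on $\varprojlim_nH^1_\dR(U_D,\Log^n)$.
\end{lem}
\begin{proof}
The first map of the localization sequence is injective, since the residue complex starts in degree $1$. So we need $\varprojlim_nH^1_\dR(E,\Log^n)=0$. By the Leray spectral sequence it suffices that the transition maps vanish on $\underline H^i_\dR(E/S,\Log^{n+1})$ for $i=0,1$. The case $i=0$ is contained in the last proof.

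For $i=1$ work over $\Spec R$ as in \eqref{eq_c}, and write $H^i$ for relative de Rham cohomology. Let $k\leq n$ and $x\in H^1(A^k)$, where $A^k\subseteq\Log^{n+1}$. The image $f\xi+g\eta\in H^1(\gr^k)$ of $x$ is killed by multiplication with $c$, so $Xg=Yf$. If $k=0$, this forces $f=g=0$. If $k>0$, it gives $f\xi+g\eta=hc$ with $h\in H^0(\gr^{k-1})$. We then subtract from $x$ the boundary of $\pm h$ for $0\to A^k\to A^{k-1}\to\gr^{k-1}\to0$. This kills the image of $x$ in $H^1(\gr^k)$ and does not change its image in $H^1(\Log^{n+1})$. In both cases the latter image comes from $H^1(A^{k+1})$. By induction all of $H^1(\Log^{n+1})$ comes from $H^1(A^{n+1})$, and so maps to zero in $H^1(\Log^n)$.
\end{proof}

\begin{defin}\label{def_pol}
Let $\varphi=D^21_e-1_{E[D]}$ be the locally constant function on $Z$ with value $D^2-1$ on $e$ and $-1$ elsewhere. The \emph{polylogarithm} $\polD$ is the unique element of $\varprojlim_nH^1_\dR(U_D,\Log^n)$ with residue $\varphi\cdot\one_Z$.
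\end{defin}

This is \cite[Def.~3.2]{Sp}. The existence of such a class will come out of our proof.

\section{The Poincar\'e bundle and the lifting map}
In this section we construct the map which lifts relative $1$-forms to absolute ones, and we compute it along $Z$.

\subsection{The geometric logarithm sheaves}
Let $\Ed$ be the dual elliptic curve and $\Po$ the Poincar\'e bundle on $E\times_S\Ed$, with its compatible rigidifications along $e\times\Ed$ and $E\times e$. Write $\Ed_n$ for the $n$-th infinitesimal neighbourhood of $e$ in $\Ed$ and put
\[
\Lcal_n=(\pr_E)_*\bigl(\Po|_{E\times_S\Ed_n}\bigr).
\]
The first rigidification gives a section $\eps\in\Gamma(S,e^*\Lcal_n)$, and the second gives $\Lcal_0=\Ocal_E$. Restriction defines transition maps $\Lcal_{n+1}\to\Lcal_n$ preserving $\eps$.

As the dual isogeny of $[D]$ is $[D]$, there is a unique isomorphism
\[
\gamma\colon(\id\times[D])^*\Po\iso([D]\times\id)^*\Po
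\]
respecting the rigidifications along $e\times\Ed$. On $E\times e$ it is an automorphism of $\Ocal_E$ equal to $1$ along $e$, hence the identity. Since $[D]$ restricts to an automorphism of $\Ed_n$, the rule $x\mapsto\gamma((\id\times[D])^*x)$ defines $\Ocal_E$-linear isomorphisms $\inv\colon\Lcal_n\iso[D]^*\Lcal_n$. They fix $\eps$ and commute with the transition maps. We obtain sections $\eps_Z$ by \eqref{eq_xZ}.

\begin{prop}[{cf.~\cite[Thm.~4.10]{Sp}}]\label{prop_univ}
Let $\Fcal$ be unipotent of length $n$ and let $x\in\Gamma(S,e^*\Fcal)$. There is a unique $\Ocal_E$-linear map $\Lcal_n\to\Fcal$ sending $\eps$ to $x$.
\end{prop}
\begin{proof}
Unique local solutions glue. So we may assume that $S=\Spec R$, that the graded pieces of $\Fcal$ are free, and that $\Ed_n=\Spec R[w]/(w^{n+1})$. For $n\geq1$ we have exact sequences
\[
0\to\Ocal_E\xrightarrow{w^n}\Lcal_n\to\Lcal_{n-1}\to0.
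\]
For $n=1$ the extension class generates $H^1(E,\Ocal_E)$. Indeed, it is the image of $\partial/\partial w$ under the canonical isomorphism $\Lie(\Ed/S)\cong H^1(E,\Ocal_E)$ of \cite[\S8.4, Thm.~1]{BLR}. Consider the long exact sequence
\begin{multline*}
0\to\Hom(\Lcal_{n-1},\Ocal_E)\xrightarrow{a_n}\Hom(\Lcal_n,\Ocal_E)\to R\\
\xrightarrow{\delta}\Ext^1(\Lcal_{n-1},\Ocal_E)\xrightarrow{b_n}\Ext^1(\Lcal_n,\Ocal_E)\xrightarrow{r_n}H^1(E,\Ocal_E),
\end{multline*}
and put $r_0=\id$. The element $r_{n-1}\delta(1)$ is the class of the extension $w^{n-1}\Lcal_n\cong\Lcal_1$, so $r_{n-1}\delta$ is bijective. If $r_{n-1}$ is injective, then $\delta$ is bijective, hence $a_n$ is bijective, $b_n=0$ and $r_n$ is injective. By induction these three assertions hold for all $n\geq1$. The bijectivity of the $a_n$ proves the proposition for free $\Fcal$.

In general, suppose that $f\colon\Lcal_n\to\Fcal$ kills $\eps$ and has image in $A^k$. The induced map to $A^k/A^{k+1}$ is zero by the free case, so $f$ has image in $A^{k+1}$. This proves uniqueness.

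For existence we use induction on $n$, the case $n=0$ being the free case. There is a map $\Lcal_{n-1}\to\Fcal/A^n$ sending $\eps$ to the image of $x$. Since $A^n$ is free and $b_n=0$, its composite with $\Lcal_n\to\Lcal_{n-1}$ lifts to $f\colon\Lcal_n\to\Fcal$. Now add to $f$ the map $\Lcal_n\to A^n$ sending $\eps$ to $x-f(\eps)$.
\end{proof}

\subsection{The lifting map}
The bundle $\Tcal=\HOM(\Omega^1_{E/S},\Omega^1_{E/K})$ is unipotent of length $1$. If $t_0$ is a local equation of $e$, the formula
\[
\nu(d_{E/S}t_0)=dt_0
\]
defines a section $\nu\in\Gamma(S,e^*\Tcal)$ which does not depend on $t_0$. It is the splitting of $e^*\Omega^1_{E/K}\to e^*\Omega^1_{E/S}$ given by the conormal bundle of $e$. Since $[D]$ is \'etale, pullback of relative and absolute forms gives an isomorphism $\inv\colon\Tcal\iso[D]^*\Tcal$. The function $t=[D]^*t_0$ is a local equation of $Z$, and \eqref{eq_xZ} reads
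\begin{equation}\label{eq_nu}
\nu_Z(d_{E/S}t)=dt\qquad\text{in }\Omega^1_{E/K}|_Z.
\end{equation}
Near $e$, the function $t$ is also a local equation of $e$. So $\nu_Z|_e=\nu$, that is, $\inv$ fixes $\nu$.

The bundle $\Log^n\otimes\Tcal$ is unipotent of length $n+1$, so Proposition~\ref{prop_univ} applies to it.

\begin{defin}
The \emph{lifting map} $\kappa_n\colon\Lcal_{n+1}\to\Log^n\otimes\Tcal$ is the unique $\Ocal_E$-linear map with $\kappa_n(\eps)=\one\otimes\nu$. We also view it as a map
\begin{equation}\label{eq_lift}
\Lcal_{n+1}\otimes\Omega^1_{E/S}\to\Log^n\otimes\Omega^1_{E/K}.
\end{equation}
\end{defin}

\begin{lem}\label{lem_key}
The maps $\kappa_n$ commute with the transition maps, and
\[
\kappa_n(\eps_Z)=\one_Z\otimes\nu_Z.
\]
\end{lem}
\begin{proof}
The two maps $\Lcal_{n+2}\to\Log^n\otimes\Tcal$ obtained from $\kappa_{n+1}$ and $\kappa_n$ send $\eps$ to $\one\otimes\nu$, so they agree by Proposition~\ref{prop_univ}. For the same reason
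\[
(\inv\otimes\inv)\circ\kappa_n=([D]^*\kappa_n)\circ\inv\colon\ \Lcal_{n+1}\to[D]^*(\Log^n\otimes\Tcal).
\]
Evaluating on $\eps_Z$ gives $(\inv\otimes\inv)(\kappa_n(\eps_Z))=[D]^*(\one\otimes\nu)$, which is the claim.
\end{proof}

\begin{rem}\label{rem_compare}
The lifting used in \cite[\S5.2]{Sp} is the composite
\[
\Lcal_{n+1}\otimes\Omega^1_{E/S}\to\Lcal_n\otimes\Lcal_1\otimes\Omega^1_{E/S}\xrightarrow{\id\otimes\mathrm{KS}}\Lcal_n\otimes\Omega^1_{E/K}\to\Log^n\otimes\Omega^1_{E/K}.
\]
The first arrow is the comultiplication, defined by $\eps\mapsto\eps\otimes\eps$. The Kodaira--Spencer map $\mathrm{KS}$ is constructed as a morphism of extensions respecting the splittings $\eps$ and $\nu$ along $e$, so it sends $\eps\otimes\alpha$ to $\nu(\alpha)$. The last arrow is the inclusion of $\Lcal_n$ into its analogue $\Lcal_n^\dagger$ for the universal vectorial extension of $\Ed$, followed by the identification $\Lcal_n^\dagger\cong\Log^n$ through which the absolute connection on $\Lcal_n^\dagger$ is defined. It sends $\eps$ to $\one$. The composite thus sends $\eps\otimes\alpha$ to $\one\otimes\nu(\alpha)$, and it equals \eqref{eq_lift} by Proposition~\ref{prop_univ}.
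\end{rem}

\section{The polylogarithm via the Kronecker section}
We now recall the forms $l_n^D$ and $L_n^D$ of \cite[\S5]{Sp}, keeping track of their residues, and deduce the theorem.

\subsection{The Kronecker section and its residue}
Identify $E$ with $\Ed$ by $P\mapsto\Ocal_E([-P]-[e])$, and let $\Delta\subset E\times_SE$ be the antidiagonal. Omitting pullbacks along projections from the notation, we have
\[
\Po=\Ocal\bigl(\Delta-[e\times\Ed]-[E\times e]\bigr)\otimes\om^{-1},
\]
rigidified by means of $e^*\Ocal_E(-[e])=\om$. The \emph{Kronecker section} $\scan$ is the section $1$ of
\[
\Ocal(\Delta)=\Po\otimes\Omega^1_{E/S}\bigl([e\times\Ed]+[E\times e]\bigr).
\]
The residue of a relative form $x\otimes d_{E/S}t/t$ along $t=0$ is the restriction of $x$. Let $t_0$ be a local equation of $e$ in $E$, and let $\alpha$ be the invariant differential agreeing with $d_{E/S}t_0$ along $e$. Then $\scan=(t_0\otimes\alpha^{-1})\otimes\alpha/t_0$. Away from $E\times e$, the first factor restricts to the rigidification on $e\times\Ed$. So there $\scan$ has residue $1$ along $e\times\Ed$.

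The \emph{$D$-variant} of the Kronecker section is
\[
\scan^D=D^2\,\gamma\bigl((\id\times[D])^*\scan\bigr)-([D]\times\id)^*\scan,
\]
where $\scan$ is pulled back as a relative differential form. It is a rational section of $([D]\times\id)^*\Po\otimes\Omega^1_{E/S}(Z)$, regular outside $E\times\Ed[D]$. The rigidification of $\Po$ trivializes $([D]\times\id)^*\Po$ on $Z\times\Ed$, so residues along this divisor are functions.

\begin{lem}\label{lem_scan}
Let $V=\Ed\setminus(\Ed[D]\setminus e)$. Then $\scan^D$ is a regular section of $([D]\times\id)^*\Po\otimes\Omega^1_{E/S}(Z)$ over $E\times_SV$, and its residue along $Z\times_SV$ is $\varphi$.
\end{lem}
\begin{proof}
Work locally on $S$, and let $w$ be a local equation of $e$ in $\Ed$. The restriction $\rho=(w\scan)|_{E\times e}$ is a section of $\pi_*\Omega^1_{E/S}([e])$, which equals $\pi_*\Omega^1_{E/S}$ by Riemann--Roch. So $\rho$ is an invariant differential and $[D]^*\rho=D\rho$. The unit $w/[D]^*w$ has the value $1/D$ along $e$, and $\gamma$ is the identity on $E\times e$. Therefore
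\[
(w\scan^D)|_{E\times e}=D^2\cdot\tfrac1D\,\rho-D\rho=0,
\]
and $\scan^D$ has no pole along $E\times e$.

The residue can be computed over the dense open subset $V\setminus e$. The first term of $\scan^D$ has residue $D^2$ along $e$ and no pole along $Z\setminus e$. The form $([D]\times\id)^*\scan$ has residue $1$ along all of $Z$, as $[D]$ is \'etale.
\end{proof}

\subsection{The infinitesimal Kronecker sections and their lifts}
By Lemma~\ref{lem_scan} we may restrict $\scan^D$ to $E\times_S\Ed_n$. The result is a section of $[D]^*\Lcal_n\otimes\Omega^1_{E/S}(Z)$ with residue $\varphi\cdot[D]^*\eps$.

\begin{defin}
Let $l_n^D\in\Gamma(E,\Lcal_n\otimes\Omega^1_{E/S}(Z))$ be the image of this restriction under $\inv^{-1}\otimes\id$. Let
\[
L_n^D\in\Gamma\bigl(E,\Log^n\otimes\Omega^1_{E/K}(Z)\bigr)
\]
be the image of $l_{n+1}^D$ under the lifting map \eqref{eq_lift}.
\end{defin}

By Remark~\ref{rem_compare} these are the forms of \cite[Def.~5.5, 5.6]{Sp}. The $l_n^D$ are compatible with the transition maps by construction, and so are the $L_n^D$ by Lemma~\ref{lem_key}. An absolute form with a simple pole need not be logarithmic, but these forms are.

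\begin{prop}\label{prop_res}
The form $L_n^D$ is logarithmic with residue $\varphi\cdot\one_Z$.
\end{prop}
\begin{proof}
Near a point of $Z$ choose $t$ as in \eqref{eq_nu}. The residue of $l_{n+1}^D$ is $\inv^{-1}(\varphi\cdot[D]^*\eps)=\varphi\cdot\eps_Z$, which means
\[
(t\,l_{n+1}^D)|_Z=\varphi\cdot\eps_Z\otimes d_{E/S}t.
\]
Lemma~\ref{lem_key} and \eqref{eq_nu} give $(t\,L_n^D)|_Z=\varphi\cdot\one_Z\otimes dt$ in $(\Log^n\otimes\Omega^1_{E/K})|_Z$. So $L_n^D-y\otimes dt/t$ is regular for any local section $y$ of $\Log^n$ extending $\varphi\cdot\one_Z$.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm_main}
Let $S$ be a smooth separated scheme of finite type over a field $K$ of characteristic zero, let $E/S$ be an elliptic curve and let $D\geq1$. The forms $L_n^D$ are closed in the absolute de Rham complex of $\Log^n$ on $U_D$, and
\[
\polD=([L_n^D])_{n\geq0}\qquad\text{in }\varprojlim_nH^1_\dR(U_D,\Log^n).
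\]
Moreover, $(L_n^D)_{n\geq0}$ is the only compatible system of logarithmic $1$-forms representing $\polD$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop_res}, near any point of $Z$ we have $L_n^D=y\otimes dt/t+\beta$ with $y,\beta$ regular and $y|_Z=\varphi\cdot\one_Z$. Hence
\[
\nabla L_n^D=\nabla y\wedge\frac{dt}{t}+\nabla\beta.
\]
Since $y|_Z$ is horizontal, $\nabla y$ maps to zero in $\Log^n|_Z\otimes\Omega^1_{Z/K}$. In other words, $\nabla y$ lies in $\Log^n\otimes(t\,\Omega^1_{E/K}+\Ocal_E\,dt)$, so $\nabla y\wedge dt/t$ is regular. Thus $\nabla L_n^D$ extends to all of $E$, and
\[
(\nabla L_n^D)_{n\geq0}\in\varprojlim_n\Gamma(E,\Log^n\otimes\Omega^2_{E/K}).
\]
This group is zero by Proposition~\ref{prop_vanish}, so every $L_n^D$ is closed. By Proposition~\ref{prop_res} the system $([L_n^D])_{n\geq0}$ has residue $\varphi\cdot\one_Z$, and so it is $\polD$ by Definition~\ref{def_pol}.

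Any other compatible system of logarithmic representatives has the same residues. It therefore differs from $(L_n^D)_{n\geq0}$ by an element of $\varprojlim_n\Gamma(E,\Log^n\otimes\Omega^1_{E/K})$, which is zero by Proposition~\ref{prop_vanish}.
\end{proof}

\begin{rem}
A related uniqueness statement, formulated in terms of the Hodge filtration, is quoted in \cite[Rem.~5.10]{Sp} from Sprang's thesis.
\end{rem}

\begin{thebibliography}{BKT10}

\bibitem[Ati57]{At}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BKT10]{BKT}
K.~Bannai, S.~Kobayashi and T.~Tsuji, \emph{On the de Rham and $p$-adic realizations of the elliptic polylogarithm for CM elliptic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 185--234.

\bibitem[BL94]{BL}
A.~Beilinson and A.~Levin, \emph{The elliptic polylogarithm}, Motives (Seattle, 1991), Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 123--190.

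\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer, 1990.

\bibitem[EV92]{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[FM23]{FM}
T.~J. Fonseca and N.~Matthes, \emph{Elliptic KZB connections via universal vector extensions}, arXiv:2301.12560.

\bibitem[KS19]{KS}
G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, arXiv:1912.03657.

\bibitem[Sch14]{Sch}
R.~Scheider, \emph{The de Rham realization of the elliptic polylogarithm in families}, PhD thesis, Universit\"at Regensburg, 2014, arXiv:1408.3819.

\bibitem[Spr20]{Sp}
J.~Sprang, \emph{The algebraic de Rham realization of the elliptic polylogarithm via the Poincar\'e bundle}, Algebra Number Theory \textbf{14} (2020), 545--585. Numbering as in the revised version of arXiv:1802.04996.

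\end{thebibliography}
\end{document}
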